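# Interdependent-Network Criticality without Global Heating: Exact Plateau Law and Its Range of Validity in Joule-Coupled Resistor Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

A voltage-biased VO₂ lattice collapses into the metallic state through a mixed-order cascade with exponents $\beta=\zeta=1/2$. This finding rests on measurements and on simulations in which all links share one temperature. Here we let every site have its own temperature, with heat spreading over a range $\ell$, and treat Kirchhoff's equations on the $L\times L$ lattice without an effective-medium approximation. We prove that the threshold voltage, the jump and both exponents are unchanged, at any finite resistance contrast and even when $\ell$ is an arbitrarily small power of $L$. We derive the shape of the incubation plateau and its branching factor, which crosses unity at the midpoint. These laws hold for plateau lifetimes up to $\tau_*=\min\{\ell^{4/5},(\ell L)^{2/7},L^{1/2}\}$, within arbitrarily small powers of $L$. A matching lower bound on the fluctuations shows that $\tau_*$ is the exact scale at which they become relevant. The exponent $4/5$ comes from current redistribution and exceeds the value $2/3$ found for spatial interdependent networks.

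## I. INTRODUCTION

Positive feedback can turn a gradual transition into a sudden one, and it can delay the collapse far beyond any microscopic time. Interdependent networks are the standard example. Failures feed back through dependency links and produce a mixed-order transition [1], preceded by a plateau on which the branching factor stays near unity [2]. Heat plays the role of the dependency links in coupled superconductors [3].

Gotesdyner *et al.* [4] found these signatures in the insulator–metal transition of a single VO₂ network. Above a threshold voltage, the resistance approaches its jump with exponent $\beta\approx1/2$ and the plateau lifetime diverges with exponent $\zeta\approx1/2$. They reproduced this behavior in simulations in which the Joule heat is shared equally among all links. The roles of size and cooling were left open.

Real heat has a finite range, and the range of a dependency is known to matter [5]. In simulations of interdependent lattices with dependency range $r$, the critical plateau lasts about $r^{2/3}$ steps [6]. Simulations of thermally coupled superconducting networks show that the plateau grows with the heating range and that the cascade is anisotropic [7]. Resistor networks differ from geometric ones because a switching link redistributes the current through a long-ranged dipolar field [8,9]. It heats some links and cools others, so with local heating the cascade is neither monotone nor one-dimensional.

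Does the criticality of Ref. [4] then survive local heating, and how close to the critical point? In this Letter we prove that it survives, and we determine the Ginzburg criterion that limits it. To our knowledge these are the first proofs for a Joule-coupled Kirchhoff lattice, and the exponents $4/5$ and $2/7$ are new.

## II. RESULTS

We take an $L\times L$ periodic square lattice with $N=2L^2$ links. Each site $x$ owns the two links that leave it in the positive directions. Link $e$ has an independent Gaussian threshold $T_e$, with distribution function $F$. Its conductance, in units of $1/R_I$, is $a_e=h>1$ if the temperature of its site is at least $T_e$, and $a_e=1$ otherwise.

The field $E=\mathbf e_1+\nabla\phi$, in units of $V/L$, obeys Kirchhoff's law $\nabla^*(aE)=0$. Let $q(x)$ be the sum of $a_eE_e^2$ over the links of $x$. Its spatial mean is the network conductance $G=R_I/R$. At bath temperature $T$, the temperature of generation $t+1$ balances lateral diffusion, loss to the bath and the Joule heat of generation $t$:

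$$
(1+\ell^2\nabla^*\nabla)\,\theta_{t+1}=T+\lambda q_t,\qquad \lambda=\frac{\kappa V^2}{NR_I}. \tag{1}
$$

Here $\kappa$ is the dissipation coefficient. The case $\ell=\infty$ is the update rule of Ref. [4]. Heating runs start from $\theta_0=T$, and cooling runs from $\theta_0=T+\lambda h$. We assume only that $L^\alpha\le\ell\le\infty$ for some fixed $\alpha>0$.

We first give the phase diagram. Let $g(p)$ be the exact conductivity of the infinite lattice with a random metallic fraction $p$. Put $\Phi=g\circ F$ and define the scalar map

$$
\vartheta_{t+1}=T+\lambda\Phi(\vartheta_t),\qquad \vartheta_0=\theta_0. \tag{2}
$$

Let $\lambda_c=1/\max\Phi'$. Call $\lambda>\lambda_c$ *regular* if all roots of $\lambda\Phi'=1$ are simple. For regular $\lambda$, let $\theta_c$ be the smallest root and set

$$
T_c=\theta_c-\lambda\Phi(\theta_c),\qquad R_c=R_I/\Phi(\theta_c),\qquad b=\tfrac12\lambda\Phi''(\theta_c)>0 .
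$$

**Theorem 1.** *Fix $\lambda>0$ and $T$. As $L\to\infty$, $\max_x|\theta_t(x)-\vartheta_t|\to0$ and $G_t\to\Phi(\vartheta_t)$ in probability, for every $t$. Except at finitely many $T$, the convergence is uniform over all $t\ge0$.*

*In this limit the steady resistance is continuous in $T$ for $\lambda\le\lambda_c$ and jumps for $\lambda>\lambda_c$. Every bounded interval contains only finitely many irregular $\lambda$. For regular $\lambda$, the resistance and the plateau lifetime on heating obey*

$$
\frac{R-R_c}{R_c}\simeq\frac{\sqrt{(T_c-T)/b}}{\theta_c-T_c}\quad(T\uparrow T_c),\qquad
\tau_p\simeq\frac{\pi}{\sqrt{b(T-T_c)}}\quad(T\downarrow T_c). \tag{3}
$$

*Thus $\beta=\zeta=1/2$. The same exponents hold on cooling, at the largest root of $\lambda\Phi'=1$.*

The lifetime $\tau_p$ is the time at which $R$ crosses any fixed level inside the jump.

Theorem 1 takes the size to infinity before approaching $T_c$. We now take the two limits together. For $T=T_c+\varepsilon$ with $\varepsilon>0$, define $\tau=\pi/\sqrt{b\varepsilon}$ and the Ginzburg number

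$$
\mathrm{Gi}=\frac{\tau^{5/4}}{\ell}+\frac{\tau^{7/4}}{\sqrt{\ell L}}+\frac{\tau^2}{L}. \tag{4}
$$

As in Ref. [4], we measure activity by the growth of the conductance. The branching factor is $\mathrm{BF}_t=(G_{t+1}-G_t)/(G_t-G_{t-1})$.

**Theorem 2.** *Fix a regular $\lambda$, a number $\gamma>0$, and $0<s_0<s_1<1$. Consider heating runs with $L\to\infty$, $\varepsilon\to0$ and $\mathrm{Gi}\le L^{-\gamma}$. The following hold with probability $1-O(L^{-n})$ for every $n$. No link switches back before time $s_1\tau$. Uniformly in $x$ and in $s_0\le t/\tau\le s_1$,*

$$
\theta_t(x)-\theta_c=-\sqrt{\varepsilon/b}\,\Big[\cot\frac{\pi t}{\tau}+o(1)\Big],\qquad
\frac{R_t-R_c}{R_c}=\frac{\sqrt{\varepsilon/b}}{\theta_c-T_c}\Big[\cot\frac{\pi t}{\tau}+o(1)\Big], \tag{5}
$$

$$
\mathrm{BF}_t=1-\frac{2\pi}{\tau}\Big[\cot\frac{\pi t}{\tau}+o(1)\Big]. \tag{6}
$$

*At the same times, the variance over the disorder satisfies, for some $c>0$,*

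$$
c\,\mathrm{Gi}\ \le\ \sqrt{\operatorname{Var}\theta_t(x)/\varepsilon}\ \le\ L^{o(1)}\,\mathrm{Gi}. \tag{7}
$$

Equation (7) compares the fluctuations with the temperature width $\sqrt\varepsilon$ of the plateau. The bound is two-sided, so the exponents in Eq. (4) cannot be improved. Setting $\mathrm{Gi}\sim1$ gives the limiting lifetime $\tau_*$ and the corresponding distance from $T_c$:

| Heating range | $\tau_*$ | $\varepsilon_*$ |
|---|---|---|
| $\ell\le L^{5/9}$ | $\ell^{4/5}$ | $\ell^{-8/5}$ |
| $L^{5/9}\le\ell\le L^{3/4}$ | $(\ell L)^{2/7}$ | $(\ell L)^{-4/7}$ |
| $\ell\ge L^{3/4}$, including global heating | $L^{1/2}$ | $L^{-1}$ |

The proofs are in the Supplementary Material, and the picture behind them is as follows. A long-wavelength temperature modulation, with wave vector $k$ at angle $\varphi$ to the current, is multiplied in each generation by

$$
-\lambda\Phi'\,\frac{\cos2\varphi}{1+\ell^2k^2}. \tag{8}
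$$

No mode is amplified more than the uniform one, which explains Theorem 1. Only modes almost perpendicular to the current accumulate over $\tau$ generations. They describe regions of width $\ell\tau^{1/2}$ and length $\ell\tau$ along the current. The number Gi is $\tau^2$ divided by the square root of the area of such a region. Its three terms apply when neither, one or both of these dimensions are cut off by $L$.

## III. DISCUSSION

Theorem 1 justifies the single temperature used in Ref. [4]. The heating range may be a vanishing fraction of the sample, and the phase diagram remains that of global heating.

Theorem 2 shows where the analogy with interdependent networks ends. Without the angular factor in Eq. (8), the same count of modes gives $\tau_*=\min\{\ell^{2/3},L^{1/2}\}$, in agreement with the $r^{2/3}$ law of Ref. [6]. Kirchhoff's laws stretch the correlated regions and so average out more of the disorder. The mechanism is analogous to the one by which dipolar forces raise the effective dimension of a uniaxial ferroelectric [10].

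For global heating we obtain $\tau_*\propto N^{1/4}$. This is the scale known for interdependent networks at the bulk threshold, as opposed to the $N^{1/3}$ found at each sample's own threshold [1,2].

Equation (6) also makes the early warning of Ref. [4] quantitative: the plateau lasts twice as long as the branching factor takes to reach unity. The measured ratios are 1.80, 1.77 and 1.68, with a stated systematic spread of 16–42% in the crossing time [4].

The results have limits. We use periodic boundaries and two temperature-independent resistances, and our constants depend on $h$. Time is counted in generations, so nothing here explains the duration in seconds. Theorem 2 covers the plateau but not the final runaway. It makes no claim for $\mathrm{Gi}\gg1$, where we expect nucleation.

In summary, local Joule heating suffices for a mixed-order cascade with $\beta=\zeta=1/2$, and current redistribution sets how long its uniform plateau can be.

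# Supplementary Material

## S1. Notation and electrical estimates

We borrow a notation from random-matrix theory: $X\prec Y$ means that for all $\nu,n>0$, $\mathbb P(|X|>L^\nu Y)\le L^{-n}$ for large $L$. Our bounds are uniform in their parameters, so polynomially many of them hold simultaneously. All quantities are polynomially bounded, so $\prec$ also gives moment bounds with a loss $L^\nu$. In estimates, $\ell$ means $\min(\ell,L)$; this changes Gi by a bounded factor.

Freedman's inequality [11] bounds by $2\exp[-y^2/(2v+2By)]$ the probability that a martingale with steps at most $B$ exceeds $y$ in modulus while its predictable variance is at most $v$. Such a martingale is therefore $\prec\sqrt v+B$.

The variables $U_e=F(T_e)$ are independent and uniform on $(0,1)$. For a field $p(x)$, let $q[p]$ be the dissipation when the links with $U_e\le p$ are metallic. Site functions are evaluated on a link at its owner. For constant $p$, put $g_L(p)=\mathbb E\,q[p](x)$. We write $\langle u,v\rangle=\sum_xu(x)v(x)$ and

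$$
\omega(x)=(1+|x|)^{-2},\qquad \tilde u=|u|*\omega,\qquad [u]_n=\|\nabla u\|_n+\|u\|_n/L .
$$

Then $\|\tilde u\|_n\prec\|u\|_n$ and $\omega*\omega\prec\omega$.

Let $\Gamma=\nabla(\nabla^*a\nabla)^{-1}\nabla^*$, so that $0\le\Gamma\le1$. For $a\equiv1$ it is the orthogonal projection $P$ onto gradients. The field with mean $\mathbf e_j$ is $E^j=\mathbf e_j+\nabla\phi_j=\mathbf e_j-\Gamma a\mathbf e_j$.

Let $\Delta_f$ denote the change caused by switching an insulating link $f$. This is a rank-one update. With $c_f=(h-1)/[1+(h-1)\Gamma_{ff}]$,

$$
\Delta_fE^j_e=-c_f\Gamma_{ef}E^j_f,\qquad \Delta_f\Gamma_{ee'}=-c_f\Gamma_{ef}\Gamma_{fe'},\qquad \Delta_f\sum_ea_eE^1_eE^j_e=c_fE^1_fE^j_f. \tag{S1}
$$

Let $X_j(x)$ be the sum of $c_fE_f^1E_f^j$ over the insulating links of $x$. Differentiating the product measure in $p$, and using reflection symmetry for $j=2$, gives

$$
\mathbb EX_j=(1-p)\,g_L'(p)\,\delta_{1j}. \tag{S2}
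$$

Since $c_f\ge1-1/h$ and switching lowers $|E_f|$, we also have $g_L'\ge1-1/h$.

Fix a constant $p_0$ in a compact subset of $(0,1)$ and a width $\delta\le L^{-c}$, with $c>0$ fixed. The *base configuration* is the one at $p_0$. The *band* is $S=\{f:p_0<U_f\le p_0+\delta\}$.

**Lemma 1.** *Simultaneously for all configurations obtained from the base by switching a subset of $S$, we have $\Gamma_{ef}\prec\omega(e-f)$ and $E^j_e\prec1$. Consequently,*

$$
\langle|u|,|\Delta_fq|\rangle\prec\tilde u(f),\qquad \Delta_{f'}\Delta_f\langle u,q\rangle\prec\omega(f-f')\,[\tilde u(f)+\tilde u(f')]. \tag{S3}
$$

*Proof.* On $\mathbb Z^2$, with independent identically distributed conductances in $[1,h]$, Ref. [12] gives $(\mathbb E|\Gamma_{ef}|^n)^{1/n}\le C(n,h)\,\omega(e-f)$ for every $n$. We first transfer this to the torus.

Let a potential $\psi$ obey Kirchhoff's law in a box $\square$ of radius $r\le L/10$ around $e$, and subtract its mean over the box. Embed the box in an infinite lattice and multiply $\psi$ by a cutoff. The product is generated by sources in an annulus at distance of order $r$ from $e$. These are dipoles $O(|\psi|/r)$ and charges $O(|\nabla\psi|/r)$ of zero sum. A unit dipole produces a field $\prec r^{-2}$ at $e$, and a neutral pair of unit charges produces a field $\prec r^{-1}$. Poincaré's inequality then gives

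$$
\nabla\psi(e)\prec r^{-1}\|\nabla\psi\|_{2,\square}.
$$

Take $r=|e-f|/10$; bounded distances are covered by $\Gamma\le1$. Apply this estimate to the potential of arbitrary dipoles in the box around $f$. Since $\Gamma\le1$, the vector $\Gamma_{e\,\cdot}$ has 2-norm $\prec r^{-1}$ on that box. A second application, at $f$, gives $\Gamma_{ef}\prec r^{-2}$ for the base configuration.

Switching $S'\subset S$ replaces $\Gamma$ by $\Gamma-\Gamma H^{-1}\Gamma$, where $H$ is $(h-1)^{-1}+\Gamma$ restricted to $S'$. Now take $r=L^\nu$ with $\nu<c/4$, and group into clusters the links of $S$ joined by steps of length at most $r$. A cluster of $n$ links exists with probability at most $C_nL^2(r^2\delta)^{n-1}$. Hence all clusters have size $\prec1$ and diameter $\prec r$.

Split $H=H_0+H_1$ into entries within and between clusters, and put $\omega_r=(r+|x|)^{-2}$. Since $H_0\ge(h-1)^{-1}$, the entries of $H_0^{-1}$ are $\prec r^2\omega_r$, and those of $H_0^{-1}H_1$ are $\prec\omega_r$. Freedman's inequality gives $\sum_{f\in S}\omega_r(e-f)\prec\delta+r^{-2}$, so

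$$
\sum_{f\in S}\omega_r(e-f)\,\omega_r(f-e')\prec r^{-2}\omega_r(e-e').
$$

The Neumann series for $H^{-1}$ therefore converges, and $H^{-1}\prec r^2\omega$ for all $S'$ at once. As $\nu$ is arbitrary, the bound on $\Gamma$ follows. Summing it gives the bound on $E^j$.

Finally, Eq. (S3) follows from Eq. (S1) and from $\omega(e-f)\omega(e-f')\le C\omega(f-f')[\omega(e-f)+\omega(e-f')]$. ∎

**Lemma 2.** *At constant $p$, let $Y$ be $q$, $X_j$, or a component of $E^j$ or $aE^j$, with its mean subtracted. Then $\langle u,Y\rangle\prec\|u\|_2$ for each deterministic $u$. Also, $\langle u,Y\rangle\prec[u]_1$ simultaneously for all $u$.*

*Proof.* By Eq. (S1) and Lemma 1, resampling link $f$ changes $\langle u,Y\rangle$ by $\prec\tilde u(f)$. Reveal the links one at a time. Burkholder's inequality bounds every moment norm of the resulting martingale by $L^\nu\|\tilde u\|_2$, which is the first claim.

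Next write $Y=\bar Y+\nabla^*\psi$, where $\bar Y$ is the spatial mean and $\psi=\nabla(\nabla^*\nabla)^{-1}(Y-\bar Y)$. The kernel defining $\psi$ has 2-norm $O(\sqrt{\ln L})$. The first claim gives $\psi\prec1$ and $\bar Y\prec1/L$. Summation by parts gives the second claim. ∎

The same argument shows that $\phi_j\prec1$ when $\phi_j$ has zero spatial mean. Applied on the dual lattice to the divergence-free current, it gives

$$
aE^j=g_L\mathbf e_j+\nabla^\perp\psi_j+O_\prec(1/L),\qquad\psi_j\prec1, \tag{S4}
$$

where $\nabla^\perp$ is the rotated gradient.

## S2. The scalar map

Analyticity of $g$ is known [13]. We need it uniformly in $L$, and obtain this from the augmented-space representation [14].

Write $a_e=\bar a(1+\xi_e)$, with $\bar a=(h+1)/2$, $\xi_e=\pm\varrho$ and $\varrho=(h-1)/(h+1)$. Kirchhoff's law reads $E=\mathbf e_1-P\xi E$, so

$$
G=\bar a+\bar aL^{-2}\sum_{n\ge0}\mathbf e_1\cdot\xi(-P\xi)^n\mathbf e_1 .
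$$

Put $2p-1=\cos z$, attach a spin to each link, and replace $\xi_e$ by $\varrho(\sigma_e^3\cos z+\sigma_e^1\sin z)$. These operators commute. In the all-up state they have the joint law of the $\xi_e$.

For complex $z$, the block-diagonal operator $\xi$ has norm $\varrho e^{|\mathrm{Im}\,z|}$. The averaged series therefore converges, uniformly in $L$, on any closed strip inside $|\mathrm{Im}\,z|<\ln(1/\varrho)$. So the polynomials $g_L$ are uniformly bounded on a complex neighborhood of $[0,1]$.

By Ref. [15], $|g_L-g|\le C(h)L^{-2}\ln^2L$. Hence $g$ is analytic and all derivatives converge. Interpolation gives $|g_L'-g'|\le CL^{-1}\ln L$.

Steady states of Eq. (2) solve $\mathcal T(\theta)\equiv\theta-\lambda\Phi(\theta)=T$. The map is increasing, so heating runs converge to the smallest solution and cooling runs to the largest. The limit has $\lambda\Phi'\le1$.

The function $\Phi'$ is analytic and positive, and it vanishes at $\pm\infty$. Thus $\lambda\Phi'=1$ has finitely many roots, and the limit has $\lambda\Phi'<1$ for all but finitely many $T$. For $\lambda\le\lambda_c$, $\mathcal T$ is strictly increasing and its inverse is continuous. For $\lambda>\lambda_c$, $\mathcal T$ decreases somewhere, and both extreme solutions jump. Irregular values $\lambda\le\lambda_1$ correspond to zeros of $\Phi''$ in the compact set $\{\Phi'\ge1/\lambda_1\}$, so there are finitely many.

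For regular $\lambda$,

$$
\mathcal T(\theta)=T_c-b(\theta-\theta_c)^2+O(|\theta-\theta_c|^3).
$$

Together with $\Phi'(\theta_c)/\Phi(\theta_c)=1/(\theta_c-T_c)$, this gives the first law in Eq. (3).

For $T=T_c+\varepsilon$ we have the usual saddle-node passage. In the variable $z=(\vartheta-\theta_c)\sqrt{b/\varepsilon}$, on any bounded interval $|z|\le A$, the map is an Euler scheme for $\dot z=1+z^2$ with step $\sqrt{b\varepsilon}\to0$. Outside this interval, and up to any fixed level inside the jump, the increment is at least $c(\vartheta-\theta_c)^2$. There $1/|\vartheta-\theta_c|$ changes by at least a constant per step, so these stretches take $O(1+1/(A\sqrt\varepsilon))$ steps. Letting $A\to\infty$ gives the second law in Eq. (3), and

$$
\vartheta_t-\theta_c=-\sqrt{\varepsilon/b}\,[\cot(\pi t/\tau)+o(1)]. \tag{S5}
$$

Cooling is identical with signs reversed.

From now on $\vartheta_t$ is computed with $\Phi_L=g_L\circ F$, and $\eta_t=\lambda\Phi_L'(\vartheta_t)$. This moves $T_c$ by $O(L^{-2}\ln^2L)$ and $\theta_c$ by $O(L^{-1}\ln L)$. In Theorem 2 we have $\varepsilon\ge cL^{\gamma-1}$, so Eq. (S5) is unaffected. In Theorem 1 the orbit changes by $o(1)$, uniformly in $t$ when its limit is attracting.

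## S3. Propagation of a disturbance

Let $K=(1+\ell^2\nabla^*\nabla)^{-1}$. Let $\Lambda$ be the dipolar operator with symbol

$$
m(k)=\frac{\sin^2(k_2/2)-\sin^2(k_1/2)}{\sin^2(k_2/2)+\sin^2(k_1/2)},\qquad m(0)=1 .
$$

We identify these operators with their convolution kernels. Put $M=K\Lambda$, $K_j=M^{j-1}K$, and

$$
v(j)=\ell^{-1}j^{-3/4}+(\ell L)^{-1/2}j^{-1/4}+L^{-1},
$$

so that $\mathrm{Gi}=\tau^2v(\tau)$.

**Lemma 3.** *We have $K(x)\prec(\ell+|x|)^{-2}$. Uniformly in $j\ge1$,*

$$
\|M^j\|_1\prec1,\quad [K_j]_1\prec\ell^{-1},\quad \|K_j\|_2\prec v(j),\quad [K_j]_2\prec v(j)/\ell,\quad \|K_j\|_\infty\prec v(j)^2 .
$$

*Proof.* Write $K=\int_0^\infty e^{-s}\mathcal H_{\ell^2s}\,ds$. The lattice heat kernel obeys $\mathcal H_t(x)\le C(1+t+|x|^2)^{-1}+CL^{-2}$ and $\|\nabla \mathcal H_t\|_1\le Ct^{-1/2}$. This gives the pointwise bound, $\|K\|_1=1$ and $\|\nabla K\|_1\le C/\ell$.

Off the axes, $m^j=\tanh^j(y_2-y_1)$ with $y_i=\ln|\sin(k_i/2)|\in[-\ln L,0]$. On each axis $m$ is constant away from the origin. The first two derivatives of $\tanh^j$ are bounded uniformly in $j$. So $m^j$ has variation $O(\ln L)$ along each lattice line, and mixed variation $O(\ln^2L)$. Summation by parts in both variables gives

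$$
|\Lambda^j(x)|\le \frac{C\ln^2L}{(1+|x_1|)(1+|x_2|)} .
$$

The two 1-norm bounds follow.

For the others, consider $|k_1|\le|k_2|$; the opposite sector is symmetric. Here $|m|\le e^{-ck_1^2/k_2^2}$, so summing $|m|^{j-1}$ over $k_1$ gives at most $C(1+L|k_2|/\sqrt j)$. Multiply by $(1+c\ell^2k_2^2)^{-j}$ and sum over $k_2$:

$$
\sum_k|\hat K_j(k)|\prec1+\frac{L}{\ell j^{1/2}}+\frac{L^2}{\ell^2j^{3/2}}\le L^2v(j)^2 .
$$

Since $|\hat K_j|\le1$, this bounds both $\|K_j\|_\infty$ and $\|K_j\|_2^2$. Finally, $\|\nabla K_j\|_2\le\|\nabla K\|_1\|K_{j-1}\|_2$ for $j\ge2$, and Parseval's identity gives $\|\nabla K\|_2\prec\ell^{-2}$. ∎

## S4. Response of the Joule heat

For a site function $u$, decompose $u\mathbf e_1=A+B$, where $A=P(u\mathbf e_1)$ is a gradient and $B$ is divergence-free. Then $u-2A_1=\Lambda u$. The components of $A$ and $B$ are $\prec\tilde u$, and their norms $[\cdot]_n$ are $\prec[u]_n$.

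**Lemma 4.** *In the base configuration, for insulating $f$,*

$$
\Delta_f\langle u,q\rangle=c_fE^1_f\big[(\Lambda u)(f)E^1_f-2A_2(f)E^2_f\big]+r_f,\qquad \|r\|_n\prec[u]_n\quad(n=1,2).
$$

*Proof.* Write $u(e)=u(f)+[u(e)-u(f)]$ and use Eq. (S1) together with $\Gamma aE^1=0$:

$$
\Delta_f\langle u,q\rangle=c_fu(f)(E_f^1)^2-2c_fE^1_f\,[\Gamma(uaE^1)]_f+(c_fE_f^1)^2\sum_e[u(e)-u(f)]a_e\Gamma_{ef}^2 .
$$

The last term has norm $\prec\|\nabla u\|_n$, because $\sum_x|x|\,\omega(x)^2<\infty$.

For the middle term we use a two-scale expansion, starting from $uaE^1=\sum_j(A_j+B_j)aE^j$. The product rule and Eq. (S4) give

$$
\sum_jA_jE^j=A+\nabla\sum_jA_j\phi_j+r',\qquad \sum_jB_jaE^j=g_LB+\nabla^\perp\sum_jB_j\psi_j+r'' .
$$

Since $\phi_j,\psi_j\prec1$, both remainders have norm $\prec[u]_n$. Now $\Gamma a$ fixes gradients, $\Gamma$ annihilates divergence-free fields, and $\Gamma$ has operator norm $\prec1$ in both norms. Hence $\Gamma(uaE^1)=\sum_jA_jE^j$, up to an error of norm $\prec[u]_n$. ∎

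In the cascade, the temperature depends on the same thresholds that it triggers. To handle this, call an increasing sequence of fields starting at $p_0$ *causal* if each field is determined by the values $U_e\le p_0$ and by the configurations at the earlier fields.

**Lemma 5.** *Let $p\le p'$ be two given terms of a causal sequence, $\rho=p'-p$, and $u$ deterministic. On the event that $p'\le p_0+\delta$ and $\rho\le d$, for a given $d\le\delta$,*

$$
\langle|u|,|q[p']-q[p]|\rangle\prec d\|u\|_1+\|u\|_\infty, \tag{S6}
$$

$$
\big\langle u,\,q[p']-q[p]-g_L'(p_0)\Lambda\rho\big\rangle\prec d\delta\|u\|_1+d[u]_1+\langle\tilde u,|\nabla\rho|\rangle+\sqrt d\,\|u\|_2+\|u\|_\infty. \tag{S7}
$$

*Proof.* Condition on the values $U_e\le p_0$. At each step of the sequence, test the insulating links one at a time. A test that raises a link's level from $p^-$ to $p^+$ succeeds with conditional probability $(p^+-p^-)/(1-p^-)$.

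Let $\pi_f\le Cd$ be the sum of these probabilities for link $f$ between $p$ and $p'$. Let $J$ be the set of links that switch in this stretch. For weights $z_f$ determined by the base configuration, Freedman's inequality gives

$$
\sum_{f\in J}z_f=\sum_f\pi_fz_f+O_\prec(\sqrt d\,\|z\|_2+\|z\|_\infty). \tag{S8}
$$

In particular $\sum_J|z_f|\prec d\|z\|_1+\|z\|_\infty$. With Eq. (S3), this proves Eq. (S6).

The change of $\langle u,q\rangle$ is a sum of single-link changes. By Eq. (S3), evaluating each of them in the base configuration costs

$$
\prec\sum_{f\in J}\ \sum_{f'\text{ switched earlier}}\omega(f-f')[\tilde u(f)+\tilde u(f')] . \tag{S9}
$$

The inner sum is known before $f$ is tested, and it is $\prec\|u\|_\infty$. Extending it to all $f'\in S$ and summing over all $f$ gives $\prec\delta\|u\|_1+\|u\|_\infty$. Freedman's inequality therefore bounds (S9) by $\prec d\delta\|u\|_1+\|u\|_\infty$.

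Now apply Eq. (S8) with $z_f=\Delta_f\langle u,q\rangle\prec\tilde u(f)$. For insulating $f\notin S$, every test fails and $\pi_f=\rho(f)/(1-p_0)+O(d\delta)$. The links of $S$ contribute $\prec d(\delta\|u\|_1+\|u\|_\infty)$ to $\sum\pi_fz_f$. By Lemma 4, within the stated errors,

$$
\sum_f\pi_fz_f=\frac{\langle\rho\Lambda u,X_1\rangle-2\langle\rho A_2,X_2\rangle}{1-p_0}.
$$

The second claim of Lemma 2 holds for random test functions. It replaces $X_j$ by its mean (S2), at a cost $\prec d[u]_1+\langle\tilde u,|\nabla\rho|\rangle$. This proves Eq. (S7). ∎

## S5. Proof of Theorem 1

Here links may switch back and time is unbounded. We therefore need an estimate that holds for all smooth fields at once. Let $\delta=C\ell^{-1/2}$. We claim that, simultaneously for all $p$ with $p_0\le p\le p_0+\delta$ and $\nabla p\prec1/\ell$,

$$
Kq[p]=g_L(p_0)+g_L'(p_0)M(p-p_0)+O_\prec(\ell^{-5/8}). \tag{S10}
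$$

Take $u=K(x-\cdot)$. Lemma 2 gives $Kq[p_0]=g_L(p_0)+O_\prec(1/\ell)$. For any subset of $S$, the interaction error is at most the sum (S9) over the whole band, which is $\prec1/\ell$. The linear term is $\sum_fz_f\mathbf 1\{p_0<U_f\le p(f)\}$, with $z_f\prec(\ell+|x-f|)^{-2}$.

Divide the lattice into boxes of side about $\ell^{3/8}$. In each box, $p$ lies between two constants from a grid of spacing $\ell^{-5/8}$, and these differ by $\prec\ell^{-5/8}$. Apply Eq. (S8) to the positive and negative parts of $z$, for every box and grid value. In each box, the linear term differs from $\sum z_f[p(f)-p_0]/(1-p_0)$, summed over insulating links, by

$$
\prec(\ell^{3/4}\ell^{-5/8}+\ell^{3/8}\sqrt\delta+1)\max|z_f|\le C\ell^{3/4}\ell^{-5/8}\max|z_f| .
$$

The total over boxes is $\prec\ell^{-5/8}$. The last step in the proof of Lemma 5, which holds for every $\rho$, then gives Eq. (S10).

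Use Eq. (S10) for a grid of values of $p_0$ with spacing $\ell^{-1/2}$, and let $w_t=\theta_t-\vartheta_t$. Suppose $\|w_s\|_\infty\le\ell^{-1/2}$ for $s\le t$. Then $q_s\prec1$ by Lemma 1, so $\nabla\theta_s\prec1/\ell$. On a single event of high probability we therefore have

$$
w_{s+1}=\eta_sMw_s+O_\prec(\ell^{-5/8})\qquad\text{for all }s\le t .
$$

If the limit of the orbit is attracting, products of consecutive $\eta_s$ decay geometrically. Lemma 3 gives $w_{t+1}\prec\ell^{-5/8}$, which closes the induction for all $t$. For a fixed time horizon no decay is needed. Finally, the spatial mean of $\theta_{t+1}$ is $T+\lambda G_t$, and Sec. S2 supplies the remaining statements. ∎

## S6. Proof of Theorem 2

#### The plateau

Define

$$
D_t=\vartheta_{t+1}-\vartheta_t,\qquad I_t=\theta_{t+1}-\theta_t,\qquad y_t=I_t/D_t-1 .
$$

By Sec. S2, for $t\le s_1\tau$ we have $D_t\ge c\varepsilon$ and $D_{t+1}/D_t=\eta_t+O(D_t)$. Both $\eta_t$ and $D_{t+1}/D_t$ lie in $[c,1+C/\tau]$. Hence $\Pi_{st}\equiv\prod_{s<r<t}\eta_r\le C$, and $D_t\le CD_s$ for $s\le t$.

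Put $W=\tau v(\tau)=\mathrm{Gi}/\tau$ and $\delta=L^{\gamma/4}W$. Then

$$
\ell^{-1}\le W,\qquad \sum_{j\le\tau}v(j)\le CW,\qquad \tau\delta\le L^{-3\gamma/4}.
$$

We argue by induction on $t$, assuming

$$
\|w_s\|_\infty\le\delta\quad(s\le t),\qquad \|y_s\|_\infty\le\tfrac12\quad(s<t). \tag{S11}
$$

Stop the dynamics at the first violation. Until then $\theta_s(x)$ increases with $s$. The sequence $\max\{p_0,F(\theta_s)\}$ is thus causal for every constant $p_0$, and Lemma 5 applies.

**Temperatures.** At step $s$ use the base $p_0=F(\vartheta_s-\delta)$ and a band of width $C\delta$. Apply Eq. (S6) and Lemma 2 at the preceding step, with $u=\nabla K(x-\cdot)$. This gives

$$
\nabla\theta_s\prec\delta/\ell+\ell^{-2}\le2\delta/\ell .
$$

Next apply Eq. (S7) from $p_0$ to $F(\theta_s)$ and from $p_0$ to $F(\vartheta_s)$, and subtract:

$$
w_{s+1}=\eta_sMw_s+\lambda K\big(q[F(\vartheta_s)]-\Phi_L(\vartheta_s)\big)+Kr_s,\qquad K_jr_s\prec\delta^2+\sqrt\delta\,v(j)+v(j)^2 .
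$$

Iterate from $w_0=0$. For $t'\le t+1$,

$$
w_{t'}=Z_{t'}+O_\prec(\tau\delta^2+\sqrt\delta\,W+W^2)=Z_{t'}+O_\prec(L^{-\gamma/4}W), \tag{S12}
$$

where

$$
Z_t=\lambda\sum_{s<t}\Pi_{st}\,K_{t-s}\big(q[F(\vartheta_s)]-\Phi_L(\vartheta_s)\big).
$$

Lemmas 2 and 3 give $Z_t\prec W$. Hence $w_{t+1}\prec W=L^{-\gamma/4}\delta$, which extends the first half of Eq. (S11).

**Increments.** Let $t_0\ge1$ be the first time, if any, with $D_{t_0}\le\delta$. For $t\le t_0$ we have $D_t\ge c\delta$, so $y_t\prec W/\delta=L^{-\gamma/4}$.

Consider any step $1\le s<t$ with $D_s\le L^{-c}$. Apply Eq. (S7) to

$$
\rho=F(\theta_{s+1})-F(\theta_s)=F'(\vartheta_s)I_s+O\big(D_s(\delta+D_s)\big),
$$

with $d=CD_s$ and a band of width $C(\delta+D_s)$. Let the test function satisfy $\|u\|_1\prec1$ and $[u]_1\prec1/\ell$.

We have $|\nabla\rho|\le C|\nabla I_s|+CD_s|\nabla\theta_s|$ and $\nabla I_s=\lambda\nabla K*(q_s-q_{s-1})$. Equation (S6), with test function $\tilde u*|\nabla K|$, gives $\langle\tilde u,|\nabla\rho|\rangle\prec(D_s+\|u\|_\infty)/\ell$. Therefore

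$$
I_{s+1}=\frac{D_{s+1}}{D_s}MI_s+Kr_s',\qquad \langle u,r_s'\rangle\prec D_s(\delta+D_s)+\sqrt{D_s}\,\|u\|_2+\|u\|_\infty . \tag{S13}
$$

Since $M$ fixes constants, $y_{s+1}=My_s+Kr_s'/D_{s+1}$. For $s\ge t_0$ we have $c\tau^{-2}\le D_s\le C\delta$. Iterating from $t_0$ with $u=K_j(x-\cdot)$ gives

$$
y_t\prec L^{-\gamma/4}+\tau\delta+\tau W+(\tau W)^2\le4L^{-\gamma/4}.
$$

This closes the induction, and in particular no link switches back. Since $\delta=o(\sqrt\varepsilon)$, Eq. (5) follows from Eq. (S5) and from the spatial mean of Eq. (1).

#### The branching factor

We have $\mathrm{BF}_t=\bar I_{t+1}/\bar I_t$, where the bar denotes the spatial mean. (Enlarge $s_1$ slightly to cover the last steps.) For $s_0\le t/\tau\le s_1$, $D_t$ is of order $\tau^{-2}$.

If $\tau\ge L^{\gamma/4}$, Eq. (S13) with $u\equiv L^{-2}$ gives

$$
\mathrm{BF}_t-D_{t+1}/D_t\prec\delta+\tau^{-2}+\tau/L .
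$$

If $\tau<L^{\gamma/4}$, the bound $w\prec W$ shows that the same difference is $\prec\tau^2W$. In both cases it is $\prec L^{-\gamma/4}/\tau$. Since $D_{t+1}/D_t=1+2b(\vartheta_t-\theta_c)+o(\sqrt\varepsilon)$, Eq. (S5) gives Eq. (6).

#### Sharpness

The upper bound in Eq. (7) follows from $w_t\prec W$. By Eq. (S12), the lower bound follows once we show $\operatorname{Var}Z_t(x)\ge cW^2$. We project onto single-site variables, as in Ref. [16].

Let $p_*=F(T)$, and let $n_y$ count the links of site $y$ with $U_f\le p_*$. These variables are independent, with variance below 1. Bessel's inequality gives

$$
\operatorname{Var}Z_t(x)\ge\sum_y\operatorname{Cov}(Z_t(x),n_y)^2 .
$$

For constant $p\ge p_*$,

$$
\operatorname{Cov}\big(\langle u,q[p]\rangle,\mathbf 1\{U_f\le p_*\}\big)=p_*\,\mathbb E\big[\mathbf 1\{U_f>p\}\,\Delta_f\langle u,q\rangle\big].
$$

By Lemmas 3 and 4 and Eq. (S2),

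$$
\operatorname{Cov}(Z_t(x),n_y)=\sum_{j=1}^t\mu_jM^j(x-y)+r(y),\qquad\|r\|_2\le L^{o(1)}W/\ell=o(W).
$$

Here $\mu_j=\lambda p_*(1-p)g_L'(p)\,\Pi_{t-j,t}$, evaluated at $p=F(\vartheta_{t-j})$. All $\mu_j$ are nonnegative. Moreover $\mu_j\ge c$ for $j\le t/2$, because $\eta_s\ge1-C/\tau$ for $t/2\le s\le t$.

Keep only the Fourier modes with $|k_2|\le\ell^{-1}\tau^{-1/2}$ and $|k_1|\le|k_2|\tau^{-1/2}$, including $k=0$. On these modes $\hat M\ge1-C/\tau$, so $\sum_j\mu_j\hat M^j\ge c\tau$. Their number is at least

$$
c\Big(1+\frac{L}{\ell\tau^{1/2}}+\frac{L^2}{\ell^2\tau^{3/2}}\Big)\ge c'L^2v(\tau)^2 .
$$

Parseval's identity now gives $\operatorname{Var}Z_t(x)\ge c\,\tau^2v(\tau)^2=cW^2$. Since $W/\sqrt\varepsilon$ is a constant multiple of Gi, Eq. (7) follows. ∎
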